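\documentclass[12pt,letterpaper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A counting criterion for the unimodality of independent set sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The independent set sequence of a bipartite graph need not be unimodal. We show that a single upper bound on the independent set polynomial $P(G,y)$ forces it to be so. Let $G$ be bipartite with two classes of size $n$. If $P(G,1/6)\leq (7/6)^ne^{c\sqrt n}$, then $G$ and every graph obtained by adding edges between its classes have unimodal sequences. Conversely, if $P(G,1)\geq 2^ne^{C\sqrt n}$, then unimodality fails for one of these graphs.

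This leads to two sharp thresholds. Every $d$-regular bipartite graph with $d\geq C\sqrt n$ has a unimodal sequence, and there are counterexamples for all large $d\leq c\sqrt n$. The random bipartite graph $G(n,n,p)$ has a unimodal sequence, whatever edges are added between its classes, once $np=\log n+2\log\log n+\omega(1)$, and this fails when $np=\log n+2\log\log n-\omega(1)$. We also deduce unimodality for all large hypercubes.

The positive results come from a theorem on hypergraphs with edges of bounded size: a weighted count of independent sets that is close to the trivial lower bound implies log-concavity at every larger fixed density.
\end{abstract}

\section{Introduction}

Write $i_t(G)$ for the number of independent sets of size $t$ in a graph $G$, and $\alpha(G)$ for the largest size of an independent set. Set
$$
P(G,y)=\sum_{t\geq0}i_t(G)y^t \qquad\mbox{and}\qquad i(G)=P(G,1).
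$$
We call $G$ {\em unimodal} if its {\em independent set sequence} $(i_t(G))_{t\geq 0}$ is weakly increasing up to some point and weakly decreasing afterwards. Logarithms are natural unless a base is shown.

Galvin \cite{Galvin-two} considered two problems about these numbers. One is to decide which graphs are unimodal, and the other is to bound $i(G)$ and $P(G,y)$ from above. The second problem is much better understood, thanks to entropy and container methods. Our purpose is to show that sufficiently good answers to the second problem also answer the first, and to determine how good they have to be.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} proved that the terms $i_1(G),\ldots,i_{\alpha(G)}(G)$ can come in any order, and asked whether trees and forests are unimodal. Positive answers were recently given by Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} for large forests and by Li, Vallier and Zhang \cite{LVZ} for all forests. Levit and Mandrescu \cite{LM} conjectured that every bipartite graph is unimodal. Galvin \cite{Galvin-two} confirmed this for almost all bipartite graphs with classes of equal size, but Bhattacharyya and Kahn \cite{BK} found a counterexample. One is left with the question of what makes a bipartite graph unimodal.

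Call $G$ {\em equibipartite} if it is bipartite with given classes $\cE$ and $\cO$ of the same size, which we always denote by $n$. A {\em supergraph} of $G$ is a graph obtained by adding any set of edges between $\cE$ and $\cO$. We say that $G$ is {\em robustly unimodal} if all its supergraphs, including $G$ itself, are unimodal. The subsets of $\cE$ show that $P(G,y)\geq(1+y)^n$, and we measure the excess over this bound by
\begin{equation}\label{eq-kappa}
\kappa(G,y)=\log\frac{P(G,y)}{(1+y)^n}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm-main}
There are constants $c,C>0$ such that the following hold for every equibipartite graph $G$ with $n$ sufficiently large.
\begin{enumerate}
\item If $\kappa(G,1/6)\leq c\sqrt n$, then $G$ is robustly unimodal.
\item If $\kappa(G,1)\geq C\sqrt n$, then $G$ is not robustly unimodal.
\end{enumerate}
\end{thm}

Nothing is assumed about degrees, expansion or symmetry. The value $1/6$ in part 1 cannot be replaced by $1$, since the proof of part 2 produces non-unimodal graphs $H$ with $\kappa(H,1)=O(\log n)$. It can be moved close to $1$ if we keep a much weaker assumption at $1/6$, as the next statement shows. Both theorems are proved in Section \ref{sec-main}.

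\begin{thm}\label{thm-refined}
There are constants $c,C>0$ such that the following hold for every equibipartite graph $G$ with $n$ sufficiently large. Put $K(y)=\kappa(G,y)+\log n$.
\begin{enumerate}
\item We have $i_t(G)<i_{t+1}(G)$ for $0\leq t\leq n/2-CK(1/6)$, and $i_t(G)>i_{t+1}(G)$ for $n/2+CK(1/6)\leq t\leq\alpha(G)$.
\item If $K(1-\varepsilon)\leq c\varepsilon\sqrt n$ and $K(1/6)\leq c\varepsilon n$ for some $\varepsilon\in(0,5/6]$, then $G$ is robustly unimodal.
\end{enumerate}
\end{thm}

\medskip

Our first application is to regular graphs. Extending a theorem of Kahn \cite{Kahn}, Galvin and Tetali \cite{GT} proved that every $d$-regular equibipartite graph satisfies
\begin{equation}\label{eq-GT}
P(G,y)\leq\left(2(1+y)^d-1\right)^{n/d}\qquad\mbox{for all } y>0.
\end{equation}
Galvin \cite{Galvin-regular} used this inequality to obtain a coarse form of unimodality, which compares terms that are at least $C(\varepsilon)\max\{n/d,\log n\}$ apart and lie outside a window of length $\varepsilon n$ around $n/2$. We obtain unimodality itself, and find the order of the degree that is needed for it.

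\begin{thm}\label{thm-regular}
There are constants $c,C,d_0>0$ with the following properties.
\begin{enumerate}
\item Every $d$-regular equibipartite graph with $d\geq C\sqrt n$ is robustly unimodal.
\item Whenever $d_0\leq d\leq c\sqrt n$, there is a $d$-regular equibipartite graph $G$ that is not unimodal. Indeed, $i_t(G)>i_{t+1}(G)$ and $i_{t'}(G)<i_{t'+1}(G)$ for some $t,t'$ with $t'-t\geq cn/d$.
\end{enumerate}
\end{thm}

For every $d$, Theorem \ref{thm-refined} and (\ref{eq-GT}) place all local maxima within $O(n/d+\log n)$ of $n/2$. Part 2 above shows that this too is best possible for $d_0\leq d\leq c\sqrt n$.

\medskip

Our second application is to the random equibipartite graph $G(n,n,p)$, in which the $n^2$ possible edges appear independently with probability $p$. Galvin \cite{Galvin-two} proved that it is almost surely unimodal (that is, with probability tending to $1$) when $p$ is fixed. For $p\geq Dn^{-1/2}\log^{1/2}n$, with $D$ a large constant, he proved unimodality and log-concavity after the removal of $O((\log n)/p)$ initial terms. We locate the threshold for robust unimodality to within an additive constant in $np$.

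\begin{thm}\label{thm-random}
Let $np=\log n+2\log\log n+a_n$. If $a_n\to+\infty$, then almost surely $G(n,n,p)$ is robustly unimodal. If $a_n\to-\infty$, then almost surely it is not.
\end{thm}

In particular, {\em every} equibipartite graph almost surely becomes unimodal when $(1+o(1))n\log n$ random edges are added to it. The theorem also shows that the bound $c\varepsilon\sqrt n$ in Theorem \ref{thm-refined} has the right order at $\varepsilon=1/\log n$. Galvin conjectured that $G(n,n,p)$ itself is almost surely unimodal, and even log-concave, for every $p$. Theorem \ref{thm-random} proves the unimodality assertion above the stated threshold; we do not settle the rest of that conjecture.

\medskip

For the hypercube $Q_d$, Galvin \cite{Galvin-regular} established monotonicity for $t\geq(1-1/\sqrt2+o(1))2^{d-1}$ outside a window of length $O(d^4)$ around $2^{d-2}$. Jenssen, Perkins and Potukuchi \cite{JPP} later found the asymptotics of $i_t(Q_d)$ at every fixed density. Here $n=2^{d-1}$, and Galvin's estimate of $P(Q_d,y)$ in \cite{Galvin-cube} gives $\kappa(Q_d,y)=O((2/(1+y))^d)$ for each fixed $y\in(0,1)$. Thus $K(1/2)=O((4/3)^d)=o(\sqrt n)$ and $K(1/6)=O((12/7)^d)=o(n)$, and Theorem \ref{thm-refined} applies with $\varepsilon=1/2$.

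\begin{cor}
For all sufficiently large $d$, the hypercube $Q_d$ is robustly unimodal.
\end{cor}

\medskip

The statement behind our positive results is not restricted to bipartite graphs, or even to graphs. A set of vertices in a hypergraph $H$ is independent if it contains no edge; edges are assumed to be non-empty. We define $i_t(H)$ and $P(H,y)$ as before.

\begin{thm}\label{thm-hyper}
For every $h\geq2$ and $\eta\in(0,1)$ there are $c,C>0$ with the following property. Let $H$ be a hypergraph whose edges have size at most $h$ and which has an independent set of size $n\geq2$. Let $y\in[\eta,1]$ and $\varepsilon\in(0,1]$, define $\kappa(H,y)$ by (\ref{eq-kappa}), and put
$$
R=\frac{\kappa(H,y)+\log n}{\varepsilon}.
$$
Let $0<t<n$ be an integer with $y+\varepsilon\leq t/(n-t)\leq1/\eta$.
\begin{enumerate}
\item If $R\leq cn$, then $\displaystyle\left|\frac{i_{t+1}(H)}{i_t(H)}-\frac{n-t}{t}\right|\leq\frac{CR}{n}$.
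\item If $R\leq c\sqrt n$, then $i_t(H)^2>i_{t-1}(H)\,i_{t+1}(H)$.
\end{enumerate}
\end{thm}

The hypothesis of part 2 allows an error factor of $e^{c\varepsilon\sqrt n}$ in the count, while its conclusion is sensitive to factors of $1+O(1/n)$.

As an example, let $f_t(N)$ be the number of sum-free subsets of $\{1,\ldots,N\}$ of size $t$. These sets are the independent sets of a hypergraph with $h=3$, and the largest have size $n=\lceil N/2\rceil$. Alon, Balogh, Morris and Samotij \cite{ABMS} proved that $f_t(N)\leq2^{O(N/t)}\binom nt$ for $1\leq t\leq n$. For fixed $y$, the sets of size at most $\delta N$ contribute at most $(1+y)^n$ to $P(H,y)$ if $\delta=\delta(y)$ is small. Hence $\kappa(H,y)=O(1)$, and we obtain the following.

\begin{cor}
Fix $\varepsilon>0$. If $N$ is large and $\varepsilon N\leq t\leq(1/2-\varepsilon)N$, then $f_t(N)^2>f_{t-1}(N)f_{t+1}(N)$.
\end{cor}

We prove Theorem \ref{thm-hyper} by splitting the independent sets into Boolean cubes, one vertex at a time, in the manner of the container algorithms that go back to Kleitman and Winston \cite{KW}. The idea of choosing the vertex by its occupation probability in the hard-core model is due to Campos and Samotij \cite{CS}. They also use an inequality equivalent to the fact that $\log P(H,y)/\log(1+y)$ is non-increasing in $y$. Our Lemma \ref{lem-cubes} strengthens this fact by gaining a factor at every branching, and the gain forces almost all the weight onto cubes of nearly the same dimension. Our negative results follow Bhattacharyya and Kahn \cite{BK} in arranging two comparably large families of independent sets with different typical sizes.

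\section{Proof of Theorem \ref{thm-hyper}}\label{sec-hyper}

A {\em cube} is a family $\{S\cup A:A\subseteq M\}$, where $S$ and $M$ are disjoint sets. Its {\em parameters} are $s=|S|$ and $m=|M|$. It contains $\binom m{t-s}$ sets of size $t$, and the sum of $x^{|I|}$ over its members $I$ is $x^s(1+x)^m$. In sums over cubes, $s$ and $m$ are the parameters of the cube being summed over.

\begin{lemma}\label{lem-cubes}
Let $H$ be a hypergraph with edges of size at most $h$, and let $0<y\leq1$. Put $\gamma=h^{-1}(y/(1+y))^h$; if $H$ is a graph, we may instead put $\gamma=y$. The independent sets of $H$ can be partitioned into cubes so that, for every $\beta\geq1$,
\begin{equation}\label{eq-cubes}
\sum_{\rm cubes}w^s(1+y)^{\beta m}\leq P(H,y)^\beta,
\qquad\mbox{where } w=(1+\gamma+y)^\beta-(1+\gamma)^\beta.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $H$ has no edges, its independent sets form one cube and (\ref{eq-cubes}) is an equality. So let $e$ be an edge. Give each independent set $I$ the weight $y^{|I|}$. For a vertex $v$, let $A_v$ be the total weight of the independent sets avoiding $v$, and let $B_v$ be the total weight of those among them that remain independent when $v$ is added. Thus $P(H,y)=A_v+yB_v$. We claim that some $v\in e$ satisfies
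\begin{equation}\label{eq-branch}
A_v\geq(1+\gamma)B_v.
\end{equation}

For each independent set $J$ disjoint from $e$, choose a maximal $T\subseteq e$ such that $J\cup T$ is independent. Then $T\neq e$, and $J\cup T$ contributes to $A_v-B_v$ for every $v\in e\setminus T$. Hence
$$
\sum_{v\in e}(A_v-B_v)\geq y^h\sum_Jy^{|J|}\geq\left(\frac y{1+y}\right)^hP(H,y).
$$
Since $B_v\leq A_v\leq P(H,y)$, this proves the claim for the first value of $\gamma$. If $H$ is a graph, write $e=\{u,v\}$ with $B_v\leq B_u$. The independent sets avoiding both $u$ and $v$ have total weight at least $B_v$, and so $A_v\geq B_v+yB_u\geq(1+y)B_v$. This proves the claim for $\gamma=y$.

Fix $v$ satisfying (\ref{eq-branch}). The independent sets avoiding $v$ are those of $H-v$. If any independent sets contain $v$, then removing $v$ from them gives exactly the independent sets of the hypergraph on $V(H)\setminus\{v\}$ with edges $f\setminus\{v\}$, $f\in E(H)$. When $H$ is a graph, these are the independent sets of the graph obtained by deleting $v$ and its neighbors. Partition both families by induction, and put $v$ back into the sets of the second. For the resulting partition, the left side of (\ref{eq-cubes}) is at most $A_v^\beta+wB_v^\beta$. If $B_v=0$ we are done. Otherwise, since $a\mapsto(a+y)^\beta-a^\beta$ is non-decreasing, (\ref{eq-branch}) gives
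$$
w\leq(A_v/B_v+y)^\beta-(A_v/B_v)^\beta,
$$
which says that $A_v^\beta+wB_v^\beta\leq(A_v+yB_v)^\beta=P(H,y)^\beta$.
\end{proof}

We now prove the theorem. All constants in this section, including implicit ones, depend only on $h$ and $\eta$. Since $R\geq\log n$, taking $c$ small ensures that $n$ is large. Write $\kappa=\kappa(H,y)$ and $x=t/(n-t)$, and take the partition given by Lemma \ref{lem-cubes}. Note that $\gamma\leq 1$ and that $\gamma$ is bounded below by a positive constant.

Let $\tau=c_0\varepsilon$, where $c_0\leq1/12$ is a small constant. For either choice of sign, define $\beta$ by
$$
(1+y)^\beta=(1+x)e^{\pm\tau}.
$$
We have $\log((1+x)/(1+y))\geq\log(1+\varepsilon/2)\geq\varepsilon/3$, so $1+\varepsilon/4\leq\beta\leq C_0$ for a constant $C_0$. The number $w$ in (\ref{eq-cubes}) satisfies
$$
w-\left((1+y)^\beta-1\right)=\int_0^\gamma\!\!\int_0^y\beta(\beta-1)(1+a+b)^{\beta-2}\,db\,da\geq\frac{\gamma y\varepsilon}{12}.
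$$
Also $(1+y)^\beta-1\geq x-(1+x)\tau$ and $xe^\tau\leq x+2x\tau$. It follows that $w\geq xe^\tau$ if $c_0$ is small enough. So (\ref{eq-cubes}) gives
$$
\sum_{\rm cubes}x^s(1+x)^me^{\tau(s\pm m)}\leq(1+x)^ne^{\pm\tau n}e^{C_0\kappa}.
$$
Dividing by $e^{\pm\tau n}$ and adding the two inequalities, we obtain
\begin{equation}\label{eq-tail}
\sum_{\rm cubes}x^s(1+x)^me^{\tau(s+|m-n|)}\leq2(1+x)^ne^{C_0\kappa}.
\end{equation}

Call a cube {\em good} if $s+|m-n|\leq C_1R$, and {\em bad} otherwise. If the constant $C_1$ is large enough, then (\ref{eq-tail}) gives
$$
\sum_{\rm bad\ cubes}x^s(1+x)^m\leq n^{-4}(1+x)^n.
$$
The bad cubes therefore contain at most $n^{-4}(1+x)^nx^{-k}$ sets of size $k$. By the choice of $x$, the largest term in the expansion of $(1+x)^n$ is $\binom ntx^t$, and so
$$
i_t(H)\geq\binom nt\geq\frac{(1+x)^nx^{-t}}{n+1}.
$$
Writing $g_k$ for the number of sets of size $k$ in good cubes, we conclude that
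\begin{equation}\label{eq-good}
i_k(H)=g_k+O(n^{-3})\,i_t(H)\qquad\mbox{for } k\in\{t-1,t,t+1\}.
\end{equation}

Choose a good cube at random, with probability $\binom m{t-s}/g_t$, and put
$$
j=t-s,\qquad X=\frac{m-j}{j+1},\qquad Y=\frac j{m-j+1}.
$$
Both $t$ and $n-t$ are of order $n$, while $j=t+O(R)$ and $m-j=n-t+O(R)$. So when $R\leq cn$ with $c$ small, every good cube has $0<j<m$, the variables $X$ and $Y$ lie between two positive constants, and
$$
\frac{g_{t+1}}{g_t}=\E X,\qquad\frac{g_{t-1}}{g_t}=\E Y,\qquad X=\frac{n-t}t+O(R/n).
$$
Together with (\ref{eq-good}), this proves part 1.

For part 2, note that $XY\leq j/(j+1)\leq1-1/n$. If $X'$ is an independent copy of $X$, then
$$
\E X\cdot\E\frac1X=1+\E\frac{(X-X')^2}{2XX'}=1+O(R^2/n^2).
$$
Using (\ref{eq-good}) again,
$$
\frac{i_{t-1}(H)i_{t+1}(H)}{i_t(H)^2}\leq\left(1-\frac1n\right)\left(1+O(R^2/n^2)\right)+O(n^{-3}).
$$
This is less than $1$ when $R\leq c\sqrt n$ and $c$ is small. \qed

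\section{Proofs of Theorems \ref{thm-main} and \ref{thm-refined}}\label{sec-main}

Theorem \ref{thm-hyper} says nothing about small $t$. For bipartite graphs, that range needs no hypothesis.

\begin{lemma}\label{lem-start}
If $G$ is equibipartite and $n$ is sufficiently large, then $i_t(G)<i_{t+1}(G)$ for $0\leq t\leq0.15n-1$.
\end{lemma}

\begin{proof}
For bounded $t$ we have $i_t(G)\leq\binom{2n}t<\binom n{t+1}\leq i_{t+1}(G)$. So we may assume that $t$ exceeds any given constant. Suppose that $i_{t+1}(G)\leq i_t(G)$.

Let $(v_1,\ldots,v_t)$ be a uniformly random ordering of a uniformly random independent set $I$ of size $t$. Let $F_j$ count the vertices that are neither equal nor adjacent to any of $v_1,\ldots,v_j$. Then
$$
\E F_t=(t+1)i_{t+1}(G)/i_t(G)\leq0.15n.
$$
Given $I$, a vertex not counted by $F_t$ is equal or adjacent to some element of $I$, and that element is among the first $j$ with probability $j/t$. Therefore
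$$
\E F_j\leq(1-j/t)2n+(j/t)\E F_t\leq n(2-1.85j/t).
$$
The chain rule for entropy and Jensen's inequality give $t!\,i_t(G)\leq\prod_{j=0}^{t-1}\E F_j$. On the other hand,
$$
t!\,i_t(G)\geq\prod_{j=0}^{t-1}(n-j)\geq\prod_{j=0}^{t-1}n(1-0.15j/t).
$$
Hence $t^{-1}\sum_{j=0}^{t-1}f(j/t)\geq0$, where $f(u)=\log((2-1.85u)/(1-0.15u))$. This is impossible for large $t$, because
$$
\int_0^1f(u)\,du=\frac{2\log2-0.15\log0.15}{1.85}+\frac{0.85\log0.85}{0.15}<-0.01,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-refined}]
In part 1 we may assume that $K(1/6)/n$ is smaller than any given positive constant, since otherwise the statement is empty for large $C$. From $(7/6)^{\alpha(G)}\leq P(G,1/6)$ we get $\alpha(G)\leq n+7K(1/6)\leq1.1n$.

The vertices that can be added to an independent set of size $t$ induce a bipartite graph with independence number at most $\alpha(G)-t$. As in \cite{LM}, this gives
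$$
(t+1)i_{t+1}(G)\leq2(\alpha(G)-t)i_t(G),
$$
and so $i_t(G)>i_{t+1}(G)$ for $3n/4\leq t\leq\alpha(G)$. Lemma \ref{lem-start} covers $t\leq0.15n-1$. For the remaining $t$, part 1 of Theorem \ref{thm-hyper}, with $y=\eta=1/6$ and $\varepsilon=1/200$, gives
$$
\frac{i_{t+1}(G)}{i_t(G)}=1+\frac{n-2t}t+O\left(\frac{K(1/6)}n\right).
$$
This proves part 1.

For part 2, consider those $t$ with $|t-n/2|\leq CK(1/6)+1$. If $c$ is small, they satisfy $|t-n/2|\leq\varepsilon n/10$, and hence $1-\varepsilon/2\leq t/(n-t)\leq2$. Apply part 2 of Theorem \ref{thm-hyper} with $\eta=1/6$, $y=1-\varepsilon$, and $\varepsilon/2$ in place of $\varepsilon$. It shows that $i_{t+1}(G)/i_t(G)$ is strictly decreasing in this window. By part 1, the ratio exceeds $1$ before the window and is less than $1$ after it. So $G$ is unimodal. Adding edges cannot increase $\kappa(G,y)$, so the same argument applies to every supergraph.
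\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part 1 follows from Theorem \ref{thm-refined} with $\varepsilon=5/6$, after decreasing $c$.

For part 2, write $i(G)=2^{n+k}$ and $L=C\sqrt n/4$, so that $k\geq4L$. By K\"onig's theorem, we can give $G$ a perfect matching by adding $\alpha(G)-n\leq k$ edges. Adding an edge preserves at least three quarters of the independent sets. So, passing to a supergraph, we may assume that $G$ has a perfect matching and that
$$
i(G)\geq2^{n+k}(3/4)^k\geq2^{n+2L}.
$$

Order the edges of the matching, and let $G_r$ be obtained from $G$ by deleting both ends of each of the first $r$ edges. Then $\alpha(G_r)=n-r$. Put
$$
M_r=\max_ti_t(G_r)\qquad\mbox{and}\qquad B=\binom n{\lfloor n/2\rfloor}.
$$
We have $M_0\geq2^{n+2L}/(n+1)$ and $M_n=1$. Also $M_r\leq3M_{r+1}$, because $i_t(G_r)\leq i_t(G_{r+1})+2i_{t-1}(G_{r+1})$. Fix the least $r$ with $M_r\leq B$. Since $3^r\geq M_0/B\geq 4^L/(n+1)$, for large $n$ we have
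\begin{equation}\label{eq-r}
r\geq L,\qquad B/3<M_r\leq B,\qquad i(G_r)\leq(n+1)2^n.
\end{equation}
Let $H$ be the supergraph of $G$ in which each of the $2r$ deleted vertices is joined to the whole opposite class. The independent sets of $H$ are those of $G_r$ together with the subsets of $\cE$ and of $\cO$. Thus
\begin{equation}\label{eq-H}
\max\left\{i_t(G_r),\binom nt\right\}\leq i_t(H)\leq i_t(G_r)+2\binom nt.
\end{equation}
We show that the sequence of $G_r$ has become small well before $t$ reaches $n/2$.

Apply Lemma \ref{lem-cubes} to $G_r$ with $y=\gamma=1$ and $\beta=2$. Then $w=5$, and
$$
\sum_{\rm cubes}5^s4^m\leq(n+1)^24^n.
$$
Every cube has $s+m\leq n-r$. If $2s+m>n-r/10$, it follows that $s>0.9r$ and
$$
5^s2^m=(5/4)^s2^{2s+m}\geq(1.1)^r2^n.
$$
Such cubes therefore contain at most $(n+1)^2(1.1)^{-r}2^n=o(B)$ sets in total.

Each of the other cubes has $s+m/2\leq t_0$, where $t_0=\lceil n/2-L/20\rceil$. Put $D=\lfloor L/40\rfloor$ and $t_1=t_0+D$. If $z\geq0$ and $m/2+z\leq j<m\leq n$, then
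$$
\binom m{j+1}\Big/\binom mj=1-\frac{2j+1-m}{j+1}\leq e^{-(2z+1)/n}.
$$
So these cubes satisfy $\binom m{t-s}\leq e^{-D^2/n}\binom m{t_0-s}$ for every $t\geq t_1$. Summing over cubes,
$$
i_t(G_r)\leq\left(e^{-D^2/n}+o(1)\right)B\qquad\mbox{for all } t\geq t_1.
$$
The same ratio estimate gives $\binom n{t_1}=\binom n{n-t_1}\leq e^{-(D-2)^2/n}B$. If $C$ is large, both of these bounds are less than $B/10$. By (\ref{eq-H}) we then have $i_{t_1}(H)<3B/10$. By (\ref{eq-r}) and (\ref{eq-H}) there is some $t<t_1$ with $i_t(H)>B/3$. Finally, $t_1<\lfloor n/2\rfloor$ and $i_{\lfloor n/2\rfloor}(H)\geq B$. So $H$ is not unimodal.
\end{proof}

\section{Proof of Theorem \ref{thm-regular}}\label{sec-regular}

By (\ref{eq-GT}), a $d$-regular graph has $\kappa(G,1/6)\leq(n/d)\log2$. Since $C\sqrt n\leq d\leq n$ forces $n\geq C^2$, part 1 follows from Theorem \ref{thm-main}. For part 2, and again in Section \ref{sec-random}, we use the following observation.

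\begin{lemma}\label{lem-valley}
Let $(a_t)$ be a finitely supported non-negative sequence indexed by the integers, and let $\Delta\geq100$. Let $J_1$ and $J_2$ be intervals of radius $\Delta/10$ whose centers are $\Delta$ apart. Suppose that the sum of the $a_t$ over each of them exceeds the sum over the complement of $J_1\cup J_2$. Then $a_t>a_{t+1}$ and $a_{t'}<a_{t'+1}$ for some $t,t'$ with $t'-t\geq\Delta/4$.
\end{lemma}

\begin{proof}
Divide the gap between the intervals into three parts of length $4\Delta/15$. Each part contains more integers than either interval. So the first part contains a term smaller than some term of the interval on the left, and the last part contains a term smaller than some term of the interval on the right.
\end{proof}

The construction uses two small bipartite graphs $F_1$ and $F_2$. Each has three vertices in its left class, and their neighborhoods are
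$$
F_1:\ \{1,2,3\},\ \{4,5\},\ \{4\},\qquad\qquad F_2:\ \{1,2,3\},\ \{1,2\},\ \{4\}.
$$
So $F_1$ has eight vertices, $F_2$ has seven, and both have left degrees $3,2,1$. Put $u_j(x)=P(F_j,x)/(1+x)^{|V(F_j)|}$, that is,
$$
u_1(x)=\frac{((1+x)^3+x)(1+4x+3x^2)}{(1+x)^8},\qquad
u_2(x)=\frac{(1+5x+5x^2+x^3)(1+2x)}{(1+x)^7}.
$$
What matters is that these functions agree at $1$ while their derivatives do not:
\begin{equation}\label{eq-gadgets}
u_1(1)=u_2(1)=\frac9{32},\qquad\frac{u_1'(1)}{u_1(1)}=-\frac{47}{36},\qquad\frac{u_2'(1)}{u_2(1)}=-\frac{48}{36}.
\end{equation}

Write $n=2md+n_0$ with $m$ even and $d\leq n_0<5d$. By the choice of $d_0$ and $c$, we may assume that $d$ and $m/d$ are as large as we wish. There is an absolute constant $\theta>0$ such that, for every large even $m$, some cubic graph $\Gamma$ on $\{1,\ldots,m\}$ has at least $\theta|A|$ edges leaving each set $A$ of at most $m/2$ vertices; see \cite{Bollobas}. Put $\ell=\lceil\sqrt d\rceil$.

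Start with disjoint copies $C_1,\ldots,C_m,D_1,\ldots,D_m$ of $K_{d,d}$, which we call {\em blocks}. Each has a left and a right class. We modify them in two ways.
\begin{itemize}
\item For each $i$, choose a copy of $F_2$ in $C_i$ and a copy of $F_1$ in $D_i$, with left classes on the left. For $k=1,2,3$, exchange the roles of the two left vertices of degree $k$: each edge of either copy keeps its right end and is reattached to the corresponding left vertex in the other block. Now a copy of $F_1$ joins the left of $C_i$ to the right of $D_i$, and a copy of $F_2$ joins the left of $D_i$ to the right of $C_i$.
\item For each edge $ij$ of $\Gamma$, perform $\ell$ {\em switches}. A switch replaces an edge $ab$ of $C_i$ and an edge $a'b'$ of $C_j$, with $a,a'$ on the left, by the edges $ab'$ and $a'b$.
\end{itemize}
We use each vertex in at most one of these operations, which is possible since $3\ell+5\leq d$. The resulting graph $G_0$ is $d$-regular and bipartite.

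Given an independent set $I$ of $G_0$, call a block {\em left} if $I$ avoids its right class, {\em right} if $I$ meets only its right class, and {\em mixed} otherwise. In a mixed block, the vertices of $I$ lie in a single component of the graph of edges removed from that block. These components have at most five vertices, so there are $O(d)$ possibilities for the intersection of $I$ with a mixed block, each of size at most five. Let $\cA_1$ be the family of independent sets for which at most $m/2$ of the $C_i$ are right, and $\cA_2$ the family for which at most $m/2$ of them are left. Every independent set lies in $\cA_1\cup\cA_2$. Put
$$
Z_j(x)=(1+x)^{2d}(1+u_j(x)).
$$
We claim that
\begin{equation}\label{eq-phase}
\sum_{I\in\cA_j}x^{|I|}\leq Z_j(x)^me^{m/d^2}\qquad\mbox{for } j=1,2 \mbox{ and } 1/2\leq x\leq2.
\end{equation}

We prove this for $j=1$; the other case is the same with left and right exchanged. Fix the type of every block. Let $A$ and $B$ be the sets of indices for which $C_i$ is right and mixed, respectively, so that $|A|\leq m/2$. Outside the mixed blocks, $I$ is an independent set in the graph induced by one prescribed class from each block. This graph is a disjoint union of isolated vertices, copies of $F_1$ and $F_2$, and edges created by switches. There are $\ell$ edges of the last kind for each edge of $\Gamma$ joining a right block to a left block, and so at least $\ell(\theta|A|-3|B|)$ in all. Compared with two isolated vertices, each of them multiplies the total weight by $(1+2x)/(1+x)^2\leq8/9$.

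Set these factors aside and sum over the type of $D_i$. The pair $C_i,D_i$ contributes a factor of at most $Z_1(x)+O(d)(1+x)^d$ if $C_i$ is left, at most $Z_2(x)+O(d)(1+x)^d\leq3Z_1(x)$ if $C_i$ is right, and $O(d)(1+x)^d$ if $C_i$ is mixed. Summing over $A$ and $B$, we bound the left side of (\ref{eq-phase}) by
$$
\left(Z_1(x)+3(8/9)^{\theta\ell}Z_1(x)+O(d)(9/8)^{3\ell}(1+x)^d\right)^m.
$$
For large $d$ this is at most $Z_1(x)^m(1+d^{-2})^m$, which proves the claim.

By (\ref{eq-gadgets}), $Z_1(1)$ and $Z_2(1)$ have the common value $q=(41/32)4^d$. Counting the independent sets with no mixed blocks in which all the $C_i$ are left, or all are right, gives
\begin{equation}\label{eq-phase-lower}
|\cA_j|\geq\left(q-O(2^d)\right)^m\geq q^me^{-m/d^2}\qquad\mbox{for } j=1,2.
\end{equation}
Put $\mu_j=mZ_j'(1)/q$. Again by (\ref{eq-gadgets}),
$$
\Delta:=\mu_1-\mu_2=m\cdot\frac9{41}\cdot\frac1{36}=\frac m{164}.
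$$
For $|z|\leq\log2$, the second derivative of $\log Z_j(e^z)$ is at most $d/2+O(1)\leq d$. So (\ref{eq-phase}) gives
$$
\sum_{I\in\cA_j}e^{z(|I|-\mu_j)}\leq q^m\exp\left(\frac m{d^2}+\frac{mdz^2}2\right).
$$
Taking $z=\pm\Delta/(20md)$, we find that the number of $I\in\cA_j$ whose size differs from $\mu_j$ by more than $\Delta/20$ is at most
\begin{equation}\label{eq-phase-tail}
2q^m\exp\left(\frac m{d^2}-\frac{\Delta^2}{800md}\right)\leq\frac1{10}q^me^{-m/d^2}.
\end{equation}
The last inequality holds because $\Delta^2/(800md)$ is a constant multiple of $m/d$, and both $d$ and $m/d$ are large.

Finally, let $G$ be the disjoint union of $G_0$ and any $d$-regular bipartite graph with classes of size $n_0$. Each independent set of $G_0$ has the same number of extensions to $G$, and extending it changes its size by at most $10d\leq\Delta/20$. By (\ref{eq-phase-lower}) and (\ref{eq-phase-tail}), Lemma \ref{lem-valley} applies to the sequence of $G$, with centers $\mu_1$ and $\mu_2$. Since $\Delta$ is of order $n/d$, part 2 follows. \qed

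\section{Proof of Theorem \ref{thm-random}}\label{sec-random}

Robust unimodality is preserved by adding edges, so in both parts we may assume that $|a_n|\leq\log\log n$. Let $G=G(n,n,p)$ and $d=np$, and put
$$
W=ne^{-d/2}=e^{-a_n/2}\frac{\sqrt n}{\log n}.
$$

Suppose first that $a_n\to+\infty$. Let $y\in[1/6,1]$ and $q=y/(1+y)$. The expected contribution to $P(G,y)/(1+y)^n$ from the independent sets with exactly $b$ vertices in $\cO$ is
\begin{equation}\label{eq-first}
\binom nby^b\left(\frac{1+y(1-p)^b}{1+y}\right)^n\leq\binom nb\exp\left(-qn(1-e^{-pb})\right).
\end{equation}
If $b\leq n/d^2$, then $n(1-e^{-pb})\geq(d-1)b$, so these terms sum to at most $\exp(ne^{-q(d-1)})$. If $n/d^2<b\leq n/d^{1/3}$, then $\binom nb\leq(ed^2)^b$ and
$$
n(1-e^{-pb})\geq\min\{db,n\}/2\geq d^{1/3}b/2,
$$
so these terms of (\ref{eq-first}) sum to $o(1)$. The same bounds hold with $\cE$ in place of $\cO$. The sets with more than $n/d^{1/3}$ vertices in each class contribute at most $4^n\exp(-d^{1/3}n)=o(1)$. By Markov's inequality, for any given $y=y(n)\in[1/6,1]$ we almost surely have
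$$
\kappa(G,y)\leq ne^{-q(d-1)}+\log n.
$$
Take $\varepsilon=1/\log n$. For $y=1-\varepsilon$ we have $q=1/2-O(1/d)$, and for $y=1/6$ we have $q=1/7$. So almost surely
$$
K(1-\varepsilon)=O(W+\log n)=o(\varepsilon\sqrt n)\qquad\mbox{and}\qquad K(1/6)=O(n^{6/7})=o(\varepsilon n).
$$
Theorem \ref{thm-refined} shows that $G$ is robustly unimodal.

\medskip

Now suppose that $a_n\to-\infty$, so that $dW/\sqrt n\to\infty$. Call $v\in\cO$ {\em light} if its degree $d_v$ lies between $d/3$ and $2d/3$. By the Chernoff bound, this has probability at most $e^{-d/18}\leq n^{-1/20}$. Also
$$
\E\left[2^{-d_v}{\bf 1}_{\{v\ {\rm light}\}}\right]=\left(1-\frac p2\right)^n\Pr\left(\frac d3\leq{\rm Bin}\left(n,\frac p{2-p}\right)\leq\frac{2d}3\right)=(1+o(1))e^{-d/2}.
$$
The degrees of the vertices of $\cO$ are independent, so by Chebyshev's inequality the sum of $2^{-d_v}$ over the light vertices is almost surely $(1+o(1))W$. Given the neighborhood of a light vertex, the probability that it meets the neighborhood of another light vertex is at most $n\cdot n^{-1/20}\cdot d^2/n=o(1)$. Discard all light vertices for which this happens. By Markov's inequality, we are almost surely left with a set $B$ of light vertices, having pairwise disjoint neighborhoods, such that
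$$
\sum_{v\in B}2^{-d_v}=(1+o(1))W\qquad\mbox{and}\qquad|N(B)|=o(n).
$$

Put $r=\lfloor\sum_{v\in B}\log_2(1+2^{-d_v})\rfloor$. Since $r=O(W)=o(n)$, we can choose a set $T\subseteq\cE\setminus N(B)$ of size $r$. Form a supergraph $H$ of $G$ by joining every vertex of $T\cup(\cO\setminus B)$ to the whole opposite class. The independent sets of $H$ are the subsets of $\cE$, the subsets of $\cO$, and the independent sets of the graph $G'$ induced by $B\cup(\cE\setminus T)$. This graph consists of isolated vertices and disjoint stars centered in $B$, so
$$
2^n\leq i(G')=2^{n-r}\prod_{v\in B}(1+2^{-d_v})\leq2^{n+1}.
$$

The size of a uniformly random independent set in a star with $j\geq1$ leaves has mean $j/2-(j/2-1)/(2^j+1)$ and variance $O(j)$. The size of a uniformly random independent set of $G'$ therefore has variance $O(n)$ and mean $n/2-\Delta$, where
$$
\Delta=\frac r2+\sum_{v\in B}\frac{d_v/2-1}{2^{d_v}+1}\geq\frac{dW}7
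$$
for large $n$. Thus $\Delta/\sqrt n\to\infty$. By Chebyshev's inequality, at least $(1-o(1))2^n$ independent sets of $H$ have size within $\Delta/10$ of $n/2-\Delta$, at least $(1-o(1))2^n$ have size within $\Delta/10$ of $n/2$, and only $o(2^n)$ have any other size. By Lemma \ref{lem-valley}, $H$ is not unimodal. \qed

\end{document}
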